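\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{conv}[thm]{Convention}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

\begin{document}
\title{A Short Proof of the Flat Base Change Formulas for $(\fg,K)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
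\maketitle
\begin{abstract}
We express the functor $I$ as a module of equivariant homomorphisms out of the enveloping algebra. This gives a short proof of Hayashi's flat base change theorems for $I$ and its derived functor over Noetherian rings.
\end{abstract}

\section{Introduction}
\subsection{Background and aims}
Modules over a pair $(\fg,K)$ make sense over any commutative ring. They serve as rational and integral models of representations of real reductive groups (\cite{Harder}, \cite{Jan}, \cite{HayDg}). A basic source of such modules is the functor $I^{\fg,K}_{\fq,M}$, the right adjoint to restriction along a map $(\fq,M)\to(\fg,K)$, together with its derived functor. To know that these functors produce models of the usual complex representations, one has to know that they commute with extension of scalars.

F.\ Januszewski studied this question for fields of characteristic $0$ and reductive groups in \cite{Jan}. T.\ Hayashi treated flat homomorphisms out of a Noetherian ring and flat affine group schemes (\cite{Hay} Theorems B, C, and D). We know of no other proof in that generality. It has four stages:
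\begin{enumerate}
\item[(1)] Obtain $I^{\fg,K}_{\fq,M}$ from the closed monoidal structure on comodules, following \cite{HayDg}.
\item[(2)] Use the local finiteness of comodules to show that the category of $(\fg,K)$-modules is locally Noetherian, and that its compact objects are built by finite colimits from induced modules.
\item[(3)] Prove base change for $\Hom$ by reduction to $K$-modules. Pass to $I^{\fg,K}_{\fq,M}$ by testing on all compact objects, and identify the resulting bijections with those induced by the comparison map.
\item[(4)] Control injective objects by their lifting property against Noetherian objects.
\end{enumerate}

Our aim is to replace these stages by one explicit formula. The model is the case of group schemes, where the induced module is $(V\otimes\cO(K))^M$ and flat base change can be read off (\cite{Jantzen} I.3.3--I.3.5). Related formulas for pairs are well known. Over $\bC$, M.\ Duflo and M.\ Vergne realized the Zuckerman functor in terms of $V\otimes\cO(K)$ (\cite{DV}, see also \cite{MP}), and $I^{\fg,K}_{\fq,M}(V)$ is the $K$-finite part of a module of homomorphisms out of the Hecke algebra (\cite{KV}). G.\ Harder defines integral parabolic induction on functions on $K$, using that $\fg$ is the sum of $\fk$ and a parabolic subalgebra (\cite{Harder} 4.1). For a compact picture of the tensor product induction over $\bC$-algebras, see \cite{GE} Lemma 1.10. Our formula is of the same kind. Its advantage is that it involves a single finitely presented module, and no passage to a $K$-finite part.

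We keep the definitions of \cite{Hay}. Let $k$ be a commutative ring.
\begin{conv}
The letters $R,R'$ stand for commutative $k$-algebras. We write $\otimes=\otimes_k$ and $V_R=V\otimes R$.
\end{conv}
\begin{cond}[\cite{Hay} Condition 1.1.6]\label{cond}
Let $K$ be a flat affine group scheme over $k$, let $I_e$ be the augmentation ideal of its coordinate ring $\cO(K)$, and let $\fk=\Hom_k(I_e/I_e^2,k)$ be its Lie algebra. We require the maps
\[\fk\otimes R\to\Hom_k(I_e/I_e^2,R),\qquad \Hom_k(\fk,W)\otimes R\to\Hom_k(\fk,W\otimes R)\]
to be bijective for all flat $R$ and all $k$-modules $W$.
\end{cond}
A pair $(\fg,K)$ is given by such a group scheme $K$, a Lie algebra $\fg$ with an action $\Ad$ of $K$, and an equivariant Lie algebra homomorphism $\psi:\fk\to\fg$ with $d\Ad(\xi)=[\psi(\xi),-]$. A map of pairs consists of homomorphisms of the Lie algebras and of the groups, compatible with $\Ad$ and $\psi$. Neither $\psi$ nor these homomorphisms need be injective. A $(\fg,K)$-module is a $K$-equivariant $U(\fg)$-module on which the differential of the $K$-action is the action of $\fk$ through $\psi$. It is called finitely generated if it is so over $U(\fg)$.

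\subsection{Main Results}
Let $(\fq,M)\to(\fg,K)$ be a map of pairs, and $V$ a $(\fq,M)$-module. The group $M$ acts on the product Lie algebra $\fq\oplus\fk$. We use two $M$-equivariant modules over $U(\fq\oplus\fk)$:
\begin{itemize}
\item $U(\fg)$, where $(x,\xi)\cdot u=xu-u\psi(\xi)$, and $M$ acts by $\Ad$;
\item $V\otimes\cO(K)$, where $\fq$ acts on $V$, $\fk$ acts on $\cO(K)$ by the differential of the left regular representation, and $(m\cdot F)(g)=mF(m^{-1}g)$ for $m$ in $M$.
\end{itemize}
\begin{Main}[Theorem \ref{formula}]\label{A}
If $U(\fg)$ is finitely presented over $U(\fq\oplus\fk)$, then
\[I^{\fg,K}_{\fq,M}(V)\cong\Hom_{U(\fq\oplus\fk),M}\bigl(U(\fg),V\otimes\cO(K)\bigr).\]
\end{Main}
The next three statements are Hayashi's, with his lettering and his hypotheses. In them $k$ is Noetherian, and $k'$ is any flat commutative $k$-algebra.
\begin{Main}[Theorem \ref{hom}]\label{B}
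If $\fg$ is finitely generated over $k$, and $X,W$ are $(\fg,K)$-modules with $X$ finitely generated, then
\[\Hom_{\fg,K}(X,W)\otimes k'\cong\Hom_{\fg\otimes k',K\otimes k'}(X\otimes k',W\otimes k').\]
\end{Main}
\begin{Main}[Theorem \ref{underived}]\label{C}
Assume that
\begin{enumerate}
\item[(i)] $\fg$ is the sum of the images of $\fq$ and $\fk$;
\item[(ii)] the $k$-modules $\fq$ and $\fg$ are finitely generated.
\end{enumerate}
Then, naturally in the $(\fq,M)$-module $V$,
\[I^{\fg,K}_{\fq,M}(V)\otimes k'\cong I^{\fg\otimes k',K\otimes k'}_{\fq\otimes k',M\otimes k'}(V\otimes k').\]
\end{Main}
\begin{Main}[Theorem \ref{derived}]\label{D}
Assume (i) and (ii). Then, naturally in the object $V$ of the bounded below derived category $D^+(\fq,M)$,
\[\bR I^{\fg,K}_{\fq,M}(V)\otimes k'\simeq\bR I^{\fg\otimes k',K\otimes k'}_{\fq\otimes k',M\otimes k'}(V\otimes k').\]
\end{Main}
The strategy is as follows. Equivariant homomorphisms out of a finitely presented module form a kernel, so they commute with flat base change. This gives Theorem \ref{B}. Condition (i) makes $U(\fg)$ a cyclic module over the Noetherian ring $U(\fq\oplus\fk)$, so by Theorem \ref{A} the same fact gives Theorem \ref{C}. Finally, Theorem \ref{C} for the map $(\fq,1)\to(\fq,M)$ reduces the study of injective $(\fq,M)$-modules to that of injective modules over the ring $U(\fq)$. The concluding step of Theorem \ref{D}, which checks acyclicity after restriction of scalars, is the same as in \cite{Hay}.

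Thus we use no finiteness theorem for comodules, no generators or compact objects, and no internal Hom. The existence of $I^{\fg,K}_{\fq,M}$ and of enough injectives is proved on the way. Beyond the definitions, we need the Yoneda lemma, Hilbert's basis theorem, Baer's criterion for modules over a ring, and the elementary theory of injective resolutions. The ind-coherent version and the application to $A_\fq(\lambda)$, which \cite{Hay} builds on Theorem \ref{D}, are not revisited here.

\subsection{Notations}\label{notations}
Let $K$ be a flat affine group scheme. Its universal point is the identity map in $K(\cO(K))$. By the Yoneda lemma, an element $F\in(V\otimes\cO(K))_R$ is a family of maps $K(R')\to V_{R'}$, natural in the $R$-algebra $R'$.

A $K$-module $(V,\nu)$ is a natural $R$-linear action of $K(R)$ on $V_R$, or equivalently an $\cO(K)$-comodule. The coaction is the action of the universal point, and its axioms are identities over $k$ and $\cO(K)\otimes\cO(K)$. Hence it is enough to give the action for flat $R$, as is also observed in \cite{Hay}. Since $K$ is flat, $K$-modules and $(\fg,K)$-modules form abelian categories, with kernels and cokernels computed over $k$.

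Suppose that $K$ satisfies Condition \ref{cond}. For $\xi\in\fk_R$ and $\eps\in R$ with $\eps^2=0$, let $e^{\eps\xi}\in K(R)$ be the point $a\mapsto a(1)+\eps\xi(a-a(1))$. The differential and adjoint representations are characterized by
\[\nu(e^{\eps\xi})=1+\eps\,d\nu(\xi),\qquad ge^{\eps\xi}g^{-1}=e^{\eps\Ad(g)\xi}.\]
Here $\Ad$ is defined over flat algebras by the first bijection of Condition \ref{cond}. The second identity then holds over every $R$, by specialization from $\cO(K)[t_1,\dots,t_r,\eps]/(\eps^2)$.

\section{Equivariant Modules}
\subsection{Generalities on equivariant modules}
Let $\cA$ be an associative $k$-algebra. The following is the usual kernel argument (compare \cite{Jantzen} I.2.10).
\begin{lem}\label{kernel}
Let $X,W$ be $\cA$-modules with $X$ finitely presented, and let $R$ be flat.
\begin{enumerate}
\item[(1)] The map $\Hom_\cA(X,W)\otimes R\to\Hom_{\cA_R}(X_R,W_R)=\Hom_\cA(X,W_R)$ is bijective.
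\item[(2)] Suppose that a flat affine group scheme $M$ acts on $\cA$, and that $X,W$ are $M$-equivariant $\cA$-modules. Then the same holds for the modules of $M$-equivariant $\cA$-linear maps:
\[\Hom_{\cA,M}(X,W)\otimes R\cong\Hom_{\cA_R,M_R}(X_R,W_R).\]
\end{enumerate}
\end{lem}
\begin{proof}
Put $H_R=\Hom_{\cA_R}(X_R,W_R)$. A presentation $\cA^b\to\cA^a\to X\to0$ identifies $H_R$ with the kernel of $(W^a\to W^b)\otimes R$. This proves (1).

Let $m$ be the universal point of $M$. The equivariant elements of $H_R$ form the kernel of
\[\delta_R:H_R\to H_{\cO(M)\otimes R};\quad f\mapsto f-mfm^{-1}.\]
This map is $R$-linear and compatible with $\delta_k$. Since $R$ and $\cO(M)$ are flat, (1) identifies it with $\delta_k\otimes R$. Its kernel is therefore $(\ker\delta_k)\otimes R$.
\end{proof}
\begin{cor}\label{baer}
If $\cA$ is left Noetherian, $E$ is an injective $\cA$-module, and $R$ is flat, then $E\otimes R$ is injective over $\cA$.
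\end{cor}
\begin{proof}
For a left ideal $L$, the map $E\to\Hom_\cA(L,E)$ is onto. By Lemma \ref{kernel} (1), so is $E\otimes R\to\Hom_\cA(L,E\otimes R)$. Apply Baer's criterion.
\end{proof}

\subsection{Pairs and $(\fg,K)$-modules}
\begin{lem}\label{finite}
Let $k$ be Noetherian.
\begin{enumerate}
\item[(1)] If a Lie algebra $\fl$ is finitely generated as a $k$-module, $U(\fl)$ is left Noetherian.
\item[(2)] If $K$ satisfies Condition \ref{cond}, the $k$-module $\fk$ is finitely generated.
\item[(3)] If a map $(\fq,M)\to(\fg,K)$ satisfies (i) and (ii), $U(\fg)$ is finitely presented over $U(\fq\oplus\fk)$.
\end{enumerate}
\end{lem}
\begin{proof}
The associated graded algebra of $U(\fl)$ is commutative and generated by $\fl$. Hence (1) follows from Hilbert's basis theorem.

Part (2) is clear if $K$ is of finite type. In general we use a standard argument on modules whose $\Hom$ functor preserves direct sums (compare \cite{Ren}). Suppose that $L_0\subsetneq L_1\subsetneq\cdots$ are submodules of $\fk$, with union $L$. Choose an injective $k$-module $E$ and maps $p_i:\fk\to E$ with kernels $L_i$. By Corollary \ref{baer}, the map $\sum p_it^i:L\to E\otimes k[t]$ extends to $\fk$. By Condition \ref{cond} for $R=k[t]$, the extension has bounded degree in $t$. So $L=L_i$ for large $i$, a contradiction.

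For (3), note that the commutative algebra $\operatorname{gr}U(\fg)$ is generated by the images of $\fq$ and $\fk$. By induction on the degree, the multiplication $U(\fq)\otimes U(\fk)\to U(\fg)$ is onto. Thus $1$ generates $U(\fg)$ over the ring $U(\fq\oplus\fk)$, which is left Noetherian by (1) and (2).
\end{proof}
We next collect the two actions on a $(\fg,K)$-module into the action of one monoid. This will let us induce in the same way as for groups. Here $k$ is arbitrary.
\begin{cons}
Let $S(R)=S_{\fg,K}(R)$ be the semidirect product of the multiplicative monoid $U(\fg)_R$ and the group $K(R)$. Its elements are written $ug$, and
\[(ug)(u'g')=(u\,\Ad(g)u')(gg').\]
Let $N(R)\subset S(R)$ be the set of the elements
\[n_{\eps,\xi}=(1-\eps\psi(\xi))\,e^{\eps\xi}\qquad(\xi\in\fk_R,\ \eps\in R,\ \eps^2=0).\]
\end{cons}
\begin{lem}\label{monoid}
\begin{enumerate}
\item[(1)] We have $u\,n_{\eps,\xi}=n_{\eps,\xi}\,u$ and $g\,n_{\eps,\xi}=n_{\eps,\Ad(g)\xi}\,g$. In particular, $sN(R)\subset N(R)s$ for all $s\in S(R)$.
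\item[(2)] A $(\fg,K)$-module structure on a $k$-module $X$ amounts to a natural $R$-linear action of $S(R)$ on $X_R$, such that the operator $ug$ is $R$-linear in $u$ and $N(R)$ acts trivially. Homomorphisms are the linear maps commuting with these actions. In both statements one may restrict to flat $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Ad(e^{\eps\xi})u=u+\eps[\psi(\xi),u]$, both sides of the first identity equal $(u-\eps u\psi(\xi))e^{\eps\xi}$. The second identity follows from the equivariance of $\psi$.

A natural action of $S$ which is linear in $u$ consists of a $U(\fg)$-module structure and a $K$-module structure $\nu$ with $gu=(\Ad(g)u)g$. The element $n_{\eps,\xi}$ then acts by $1+\eps(d\nu(\xi)-\psi(\xi))$. This proves (2), apart from its last sentence. For that, recall that $\nu$ can be given on flat algebras. The remaining conditions can be tested over $\cO(K)$ and $k[\eps]/(\eps^2)$, which are flat.
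\end{proof}

\section{The Flat Base Change Theorems}
\subsection{The main statements}
Fix a map $(\fq,M)\to(\fg,K)$ of pairs over $k$. It induces a homomorphism of monoids $S_{\fq,M}\to S=S_{\fg,K}$.
\begin{cons}\label{phi}
Let $V$ be a $(\fq,M)$-module. Define $\Phi_R$ as the $R$-module of families of maps $\varphi:S(R')\to V_{R'}$, natural in the $R$-algebra $R'$, such that
\begin{enumerate}
\item[(a)] $\varphi(ug)$ is $R'$-linear in $u$;
\item[(b)] $\varphi(ts)=t\varphi(s)$ for $t\in S_{\fq,M}(R')$ and $s\in S(R')$;
\item[(c)] $\varphi(ns)=\varphi(s)$ for $n\in N(R')$ and $s\in S(R')$.
\end{enumerate}
These conditions are preserved by right translation, $(s'\varphi)(s)=\varphi(ss')$. So $S(R)$ acts $R$-linearly on $\Phi_R$, naturally in $R$, and the operator $u'g'$ is $R$-linear in $u'$. The set $N(R)$ acts trivially by (c) and Lemma \ref{monoid} (1). We put $\ev(\varphi)=\varphi(1)$.
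\end{cons}
\begin{thm}\label{formula}
Suppose that $U(\fg)$ is finitely presented over $\cA=U(\fq\oplus\fk)$.
\begin{enumerate}
\item[(1)] We have $\Phi_k\cong\Hom_{\cA,M}(U(\fg),V\otimes\cO(K))$, and the map $\Phi_k\otimes R\to\Phi_R$ is bijective for all flat $R$.
\item[(2)] Right translation makes $\Phi_k$ a $(\fg,K)$-module. The functor $I^{\fg,K}_{\fq,M}:V\mapsto\Phi_k$ is right adjoint to the forgetful functor, with counit $\ev$.
\end{enumerate}
\end{thm}
For the rest of this subsection, let $k$ be Noetherian and $k'$ flat over $k$. Write $\fg'=\fg\otimes k'$, $K'=K\otimes k'$, and so on. The Lie algebra of $K'$ is $\fk\otimes k'$, and $(\fg',K')$ is a pair over $k'$. Indeed, the first bijection of Condition \ref{cond} persists because flat $k'$-algebras are flat over $k$, and the second holds because $\fk\otimes k'$ is finitely presented (Lemma \ref{finite} (2)).
\begin{thm}\label{hom}
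Let $\fg$ be finitely generated over $k$, and let $X,W$ be $(\fg,K)$-modules with $X$ finitely generated. Then the canonical map
\[\Hom_{\fg,K}(X,W)\otimes k'\to\Hom_{\fg',K'}(X\otimes k',W\otimes k')\]
is bijective.
\end{thm}
Now assume (i) and (ii). By Lemma \ref{finite} (3), the hypothesis of Theorem \ref{formula} holds over $k$. Tensoring a finite presentation with $k'$, we see that it holds over $k'$ as well. Put $I=I^{\fg,K}_{\fq,M}$ and $I'=I^{\fg',K'}_{\fq',M'}$. The comparison map
\[\iota:I(V)\otimes k'\to I'(V\otimes k')\]
is the unique $(\fg',K')$-homomorphism whose composite with the counit is $\ev\otimes k'$.
\begin{thm}\label{underived}
Under (i) and (ii), $\iota$ is an isomorphism for every $(\fq,M)$-module $V$.
\end{thm}
\begin{thm}\label{derived}
Under (i) and (ii), $\iota$ induces a natural isomorphism $\bR I(V)\otimes k'\simeq\bR I'(V\otimes k')$ for $V\in D^+(\fq,M)$.
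\end{thm}

\subsection{Proof of the theorems}
\begin{proof}[Proof of Theorem \ref{formula}]
By the Yoneda lemma, the rule $\varphi(ug)=f(u)(g)$ identifies the natural families satisfying (a) with the $R$-linear maps $f:U(\fg)_R\to(V\otimes\cO(K))_R$. We translate the other two conditions.

For $t$ in $U(\fq)_{R'}$, condition (b) says that $f$ is $\fq$-linear. For $t=m\in M(R')$, it reads $f(\Ad(m)u)(mg)=m\bigl(f(u)(g)\bigr)$, which says that $f$ is $M$-equivariant. As for (c), Lemma \ref{monoid} (1) gives
\[\varphi(n_{\eps,\xi}\,ug)=f\bigl(u-\eps u\psi(\xi)\bigr)(e^{\eps\xi}g)
=\varphi(ug)+\eps\bigl(f(\xi\cdot u)-\xi\cdot f(u)\bigr)(g).\]
So (c) holds if $f$ is $\fk$-linear. The converse follows by taking the universal point $g$ over $R'=\cO(K)_R[\eps]/(\eps^2)$. We conclude that, naturally in $R$,
\[\Phi_R\cong\Hom_{\cA_R,M_R}\bigl(U(\fg)_R,(V\otimes\cO(K))_R\bigr).\]
Part (1) now follows from Lemma \ref{kernel} (2).

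By (1), right translation is an action of $S(R)$ on $\Phi_k\otimes R$ for flat $R$. It makes $\Phi_k$ a $(\fg,K)$-module by Lemma \ref{monoid} (2). What remains is the usual proof of Frobenius reciprocity. The map $\ev$ is a $(\fq,M)$-homomorphism, since $(t\varphi)(1)=\varphi(t)=t\varphi(1)$. Let $X$ be a $(\fg,K)$-module, and $\alpha:X\to V$ a $(\fq,M)$-homomorphism. The formula
\[\beta(x)(s)=\alpha(sx)\]
defines $R$-linear maps $\beta:X_R\to\Phi_R$, natural in $R$ and commuting with $S(R)$. Hence it defines a $(\fg,K)$-homomorphism $\beta:X\to\Phi_k$ with $\ev\circ\beta=\alpha$. Any such homomorphism satisfies $\beta(x)(s)=\ev(s\beta(x))=\alpha(sx)$ for $s\in S(\cO(K))$, and these values determine $\beta(x)$. This proves (2).
\end{proof}
\begin{proof}[Proof of Theorem \ref{hom}]
By Lemma \ref{finite} (1), $X$ is finitely presented over $U(\fg)$. Apply Lemma \ref{kernel} (2) to the algebra $U(\fg)$ and the group $K$.
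\end{proof}
\begin{proof}[Proof of Theorem \ref{underived}]
For a $k'$-algebra $R$, Construction \ref{phi} gives the same module $\Phi_R$ for $V\otimes k'$ over $k'$ as for $V$ over $k$. By Theorem \ref{formula}, we therefore have
\[I(V)\otimes k'=\Phi_k\otimes k'\xrightarrow{\ \sim\ }\Phi_{k'}=I'(V\otimes k').\]
This bijection commutes with right translations and with $\ev$, so it is $\iota$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{derived}]
For a $k'$-module $W$ we have $W\otimes_{k'}\cO(K')=W\otimes\cO(K)$. So a $(\fg',K')$-module is a $(\fg,K)$-module on which the $k$-algebra $k'$ acts by endomorphisms, and likewise for any other pair. The functor $\Res$ which forgets this action is right adjoint to the exact functor $-\otimes k'$, and hence preserves injectives. The forgetful functors commute with $-\otimes k'$. Taking right adjoints, we get
\begin{equation}\label{res}
\Res\circ I'\cong I\circ\Res.
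\end{equation}

The map $(\fq,1)\to(\fq,M)$ also satisfies (i) and (ii). Put $\Gamma=I^{\fq,M}_{\fq,1}$, and let $\Gamma'$ be its analog over $k'$. As the right adjoint of an exact functor, $\Gamma$ sends injective $U(\fq)$-modules $E$ to injective $(\fq,M)$-modules. Every $(\fq,M)$-module embeds $U(\fq)$-linearly in some such $E$, and the adjoint map to $\Gamma(E)$ is again an embedding. Thus there are enough injectives over $k$, and in the same way over $k'$. Moreover, every injective $(\fq,M)$-module $J$ is a direct summand of some $\Gamma(E)$. Theorem \ref{underived} and \eqref{res}, applied to $\Gamma$, give
\[\Res(\Gamma(E)\otimes k')\cong\Res\Gamma'(E\otimes k')\cong\Gamma(\Res(E\otimes k')).\]
The last module is injective by Corollary \ref{baer}. Hence $\Res(J\otimes k')$ is injective.

Now represent $V\in D^+(\fq,M)$ by a bounded below complex $J^\bullet$ of injectives. Choose a quasi-isomorphism $j:J^\bullet\otimes k'\to Q^\bullet$ to a bounded below complex of injective $(\fq',M')$-modules. Then $\Res(j)$ is a quasi-isomorphism between bounded below complexes of injectives, so it is a homotopy equivalence. By \eqref{res}, so is $\Res I'(j)$. In particular, $I'(j)$ is a quasi-isomorphism, and we obtain
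\[\bR I(V)\otimes k'=I(J^\bullet)\otimes k'
\xrightarrow[\sim]{\ \iota\ }I'(J^\bullet\otimes k')
\xrightarrow[\sim]{I'(j)}I'(Q^\bullet)=\bR I'(V\otimes k').\]
This is natural in $V$, because $\iota$ is natural and injective resolutions are functorial up to homotopy.
\end{proof}

\end{document}
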